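\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem*{rem*}{Remark}

\def\O{{\mathcal O}}
\def\C{{\mathcal C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\newcommand{\Ob}[1]{\overline{\O(#1)}^{\infty}}
\def\simfk{\langle\sim_{f^k}\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\LocMin}{LocMin}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}

\title[Minpoints and train tracks]{Minpoints and train tracks for automorphisms of free products: a short proof}
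\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francaviglia and Martino proved that the points of Outer space minimally displaced by an automorphism of a free group, or of a free product, are those supporting a partial train track. They also proved that the simplex-displacement spectrum is well-ordered, and that partial train tracks always exist in the simplicial bordification.

We give short proofs of these results in their original generality. The first comes from an explicit deformation, which shortens each edge and folds each turn at a rate set by the first iterate of the map that fails to stretch it fully. The second reduces to Dickson's lemma. The third is deduced from the other two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
An automorphism $\phi$ of the free group $F_n$ acts on the Culler--Vogtmann space $CV_n$ \cite{CV}. Its displacement at a point $X$ is
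$$\lambda_\phi(X)=\Lambda(X,\phi X),$$
the least Lipschitz constant of a map $X\to X$ representing $\phi$. We write $\lambda(\phi)$ for the infimum of this function. Bestvina \cite{Be} recovered the train track theorem of \cite{BH} by minimising $\lambda_\phi$. Francaviglia and Martino then determined exactly where the minimum is attained, first for irreducible automorphisms \cite{FM15} and later for all automorphisms \cite{FM21}.

The purpose of this paper is to simplify the proof of the main results of \cite{FM21}. We keep the setting of that paper. Thus $\Gamma$ is a finite list of groups with free splittings, $\O(\Gamma)$ is its outer space, and $\Ob\Gamma$ is the simplicial bordification. No condition is placed on the free factors or on $\phi$. The basic example is $CV_n$, whose bordification is the free splitting complex. Apart from elementary Bass--Serre theory, everything we use is proved below.

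\subsection{Preview of the results}
A \emph{partial train track} is a straight map which restricts to a train track map on an invariant part of its tension graph. Let $\TT(\phi)$ be the set of points supporting one, and $\TT_0(\phi)$ the set of points supporting one with one-step gates. Let $\Min(\phi)$ and $\LocMin(\phi)$ be the sets of global and local minima of $\lambda_\phi$ in $\O(\Gamma)$. The central result is \cite[Theorem 4.15]{FM21}.

\begin{thm*}[Theorem~\ref{main}]
For every $\phi\in\Aut(\Gamma)$,
$$\overline{\TT_0(\phi)}=\TT(\phi)=\Min(\phi)=\LocMin(\phi).$$
\end{thm*}

Here is the idea of our proof. Take a representative $f:X\to X$ with least Lipschitz constant $\lambda$. The \emph{depth} of an edge, a turn or a loop is, roughly, the first $k$ for which $f^k$ fails to stretch it by $\lambda^k$. Shorten all edges and fold all turns simultaneously, those of depth $k$ at rate $K^{-k}$, with $K$ large. If a maximally stretched loop has finite depth, then its image has depth one less, and so shrinks faster than the loop by a factor of order $K$. Hence the displacement drops, unless some loop has infinite depth. The iterates of such a loop form a partial train track.

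The second result, \cite[Theorem 7.2]{FM21}, concerns the infima $\lambda_\phi(\Delta)$ of $\lambda_\phi$ on simplices.

\begin{thm*}[Theorem~\ref{wo}]
The finite values of $\lambda_\phi(\Delta)$, for $\phi\in\Aut(\Gamma)$ and $\Delta$ a simplex of $\Ob\Gamma$, form a well-ordered subset of $\R$.
\end{thm*}

The reason is that $\lambda_\phi(\Delta)$ is a monotone function of a matrix of natural numbers of bounded size, and only finitely many such functions occur.

Together these two theorems control the bordification, where $\lambda_\phi$ may be discontinuous. We obtain the following, from \cite[Theorems 7.8 and 7.11]{FM21}.

\begin{thm*}[Theorems~\ref{jump} and~\ref{exist}]
A point $Z\in\Ob\Gamma$ has not jumped exactly when $\lambda_\phi(Z)\geq\lambda(\phi)$. Every $\phi$ has a partial train track at a point of $\Ob\Gamma$ which has not jumped, and all such points have displacement $\lambda(\phi)$.
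\end{thm*}

The formula $\lambda(\phi^n)=\lambda(\phi)^n$ and the visibility of invariant free factors follow (Corollaries~\ref{powers} and~\ref{factors}).

\begin{rem*}[Connection with earlier proofs]
In \cite{Be,FM15,FM21}, a train track is found \emph{near} a minpoint by folding one turn at a time, re-optimising the map, and keeping track of a complexity. In \cite{FM15,FM21} a limit argument then returns to the minpoint itself, and \cite{FM21} controls the maps involved by an optimisation flow. Proposition~\ref{descent} replaces these steps. Folding several turns at different speeds is not new (see \cite{QR}); our contribution is the choice of speeds.

The proof of well-ordering in \cite{FM21} is an induction on rank, which uses thin parts, quasi-convexity, a derivative estimate and an analysis of jumps along segments. We need none of these. Francaviglia, Martino and Syrigos \cite[Lemma 3.1.3]{FMS26} showed that the spectrum of an irreducible automorphism is discrete, because only finitely many formulas for the displacement occur below a given bound. We use the same formulas, with monotonicity in place of finiteness.

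The supporting lemmas are essentially known, and are credited where they appear. We do not reprove the auxiliary results of \cite{FM21} that our argument avoids, some of which are needed in its sequel \cite{FMII}.
\end{rem*}

\section{Setting and notation}

This section recalls standard material; see \cite{GL,HM} and \cite[Section 2]{FM21}.

\subsection{Forests and outer spaces}
\begin{nt}
The symbol $\Gamma$ denotes a finite list of non-trivial groups $H_i$, each with a free splitting $H_i=G_{i1}*\dots*G_{ip_i}*F_{r_i}$. We put $\rank(\Gamma)=\sum_i(p_i+r_i)$ and $G=\bigsqcup_iH_i$. Orbits, conjugacy and equivariance are understood one component at a time.
\end{nt}

\begin{defn}[$\Gamma$-forests]
A \emph{$\Gamma$-forest} is a disjoint union $X=\bigsqcup_iX_i$ of metric simplicial trees, with an isometric action of $H_i$ on $X_i$. We require trivial edge stabilisers, finitely many orbits of edges, a fixed point for each $G_{ij}$, and at least one hyperbolic element in $G$. A \emph{sub-forest} is a $G$-invariant union of edges. A vertex is \emph{free} if its stabiliser is trivial.
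\end{defn}

We write $\ell_X(g)$ for translation length and $\Ell(X)$ for the set of elliptic elements. A non-trivial elliptic element fixes exactly one point. The product of two such elements with different fixed points is hyperbolic, so $\Ell(X)$ determines the non-trivial vertex stabilisers.

\begin{defn}[Outer space and bordification]
The space $\Ob\Gamma$ consists of all $\Gamma$-forests, two being identified when their minimal invariant subtrees are equivariantly isometric. The \emph{outer space} $\O(\Gamma)$ consists of the points whose non-trivial vertex stabilisers are the conjugates of the $G_{ij}$. Its complement is $\partial_\infty\O(\Gamma)$.

For $Z\in\Ob\Gamma$, we let $\O(Z)$ be the set of points with the same elliptic elements as $Z$. It is the outer space of the splittings given by the vertex groups of $Z$.
\end{defn}

A \emph{point} of $\Ob\Gamma$ is always represented by a minimal forest without free vertices of valence two, except that one orbit of vertices is kept on a component which is a line with a free action. It then has at most $3\rank(\Gamma)$ orbits of edges.

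\subsection{Simplices}
Varying the lengths of the $m$ orbits of edges of a point gives a cone $\Delta=\R_{>0}^m$, called a \emph{simplex}. Allowing some, but not all, of the lengths to vanish gives the closed simplex $\overline\Delta^\infty\subseteq\Ob\Gamma$. We use the simplicial topology: a set is closed if it meets each closed simplex in a closed set. If $n(g)\in\N^m$ counts the edges of each orbit in one period of the axis of $g$, with $n(g)=0$ for elliptic $g$, then
\begin{equation}\label{linear}
\ell_x(g)=\langle n(g),x\rangle\qquad\text{for all }x\in\overline\Delta^\infty .
\end{equation}

\subsection{Restriction and insertion}\label{insertion}
Let $Z\in\partial_\infty\O(\Gamma)$. Pick one vertex $v$ from each non-free orbit. Let $V=V(Z)$ be the list of their stabilisers $G_v$, with the free splittings inherited from $\Gamma$.

A $\Gamma$-forest $X$ \emph{restricts} to the disjoint union $X|_V$ of the minimal subtrees of the $G_v$. This is a point of $\Ob V$ if some $G_v$ contains an element hyperbolic in $X$. It lies in $\O(V)$ if $X\in\O(\Gamma)$.

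Conversely, any $B=\bigsqcup_vB_v\in\Ob V$ can be \emph{inserted} in $Z$. Equivariantly replace $v$ by $B_v$, scaled by $t>0$, and attach each edge at $v$ to a vertex of $B_v$. This is possible because $G_v$ acts freely on the edges at $v$. We fix the attaching vertices and call the result $Z+tB$. Its orbits of edges are those of $Z$ together with those of $B$, and its non-trivial elliptic elements are the conjugates of those of $B$. In particular it lies in $\O(\Gamma)$ if $B\in\O(V)$.

\begin{lem}\label{chains}
There is no infinite chain $\Ell(Z_1)\supsetneq\Ell(Z_2)\supsetneq\cdots$ with $Z_i\in\Ob\Gamma$.
\end{lem}
\begin{proof}
If $\Ell(Z)\supsetneq\Ell(Z')$, then inserting $Z'|_{V(Z)}$ in $Z$ gives a point of $\O(Z')$ with more orbits of edges than $Z$. This can be repeated at most $3\rank(\Gamma)$ times.
\end{proof}

\subsection{Automorphisms}
An element $\phi$ of $\Aut(\Gamma)$ is a bijection of $G$ which maps each $H_i$ isomorphically to some $H_j$ and permutes the conjugacy classes of the factors $G_{ij}$. Twisting the action on $X$ by $\phi$ gives a forest $\phi X$ with $\ell_{\phi X}(g)=\ell_X(\phi g)$. A map $f:X\to X$ \emph{represents} $\phi$ if $f(gx)=\phi(g)f(x)$, that is, if it is an equivariant map $X\to\phi X$.

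\section{Straight maps and candidates}

\begin{defn}[Straight maps and turns]
An equivariant map $f:X\to Y$ of $\Gamma$-forests is \emph{straight} if it sends each edge at constant speed onto a segment, possibly a point. The edges of speed $\Lip(f)$ form the \emph{tension graph} $X_{\max}$.

A \emph{direction} is a germ of a segment issuing from a point. A \emph{turn} is a pair of distinct directions at a vertex. A map \emph{folds} a pair of directions if it sends both to the same non-degenerate germ.
\end{defn}

When $\Ell(X)=\Ell(Y)$, we let $\Lambda(X,Y)$ be the infimum of the Lipschitz constants of equivariant maps $X\to Y$. Straightening a map does not increase its Lipschitz constant. A straight map attaining the infimum is \emph{weakly optimal}.

\begin{defn}[Candidates]
Let $X$ be a $\Gamma$-forest, not necessarily minimal, with $m$ orbits of edges. Let $e$ be an oriented edge ending at $v$. If $v$ is free, the \emph{successors} of $e$ are the edges starting at $v$ other than $\bar e$. Otherwise $e$ has a single successor $h\bar e$, where $1\neq h\in G_v$; we make these choices equivariantly.

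A \emph{candidate} is an element $g$ for which there is a path $e_0,e_1,\dots,e_k=ge_0$ with $1\leq k\leq 2m$, each edge being a successor of the previous one. Let $\C(X)$ contain one candidate from each conjugacy class of candidates.
\end{defn}

A candidate is hyperbolic, and $e_0\cdots e_{k-1}$ is a period of its axis. Each edge has at most $2m$ successors, so $|\C(X)|\leq(2m)^{2m+2}$. The set $\C(X)$ does not depend on the metric.

The next lemma is due to White for free groups (see \cite{FM11}), and to Francaviglia and Martino \cite{FM15} for free products, with a different list of candidates. The second half of the proof follows \cite{Be}.

\begin{lem}\label{cand}
Let $X,Y$ be $\Gamma$-forests with $\Ell(X)=\Ell(Y)$. There is a weakly optimal map $X\to Y$, and
$$\Lambda(X,Y)=\sup_{g\notin\Ell(X)}\frac{\ell_Y(g)}{\ell_X(g)}=\max_{g\in\C(X)}\frac{\ell_Y(g)}{\ell_X(g)}.$$
\end{lem}
\begin{proof}
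We may ignore components without hyperbolic elements. A straight map is forced on non-free vertices, and is determined by the images of representatives $v_1,\dots,v_r$ of the free orbits, which are arbitrary. Prescribe a closed edge of $Y$ containing each $f(v_j)$, and let $s_j$ be the position of $f(v_j)$ in it. This gives a compact box of maps. On this box, the image of each edge has length $|c+\epsilon s_i+\epsilon's_j|$, where $\epsilon,\epsilon'\in\{0,\pm1\}$ and $c$ is a sum of edge lengths of $Y$. Among boxes containing a map with $\Lip(f)\leq\Lambda(X,Y)+1$, the constants $c$ are bounded, and so take finitely many values. We are therefore minimising finitely many continuous functions on compact sets, and the infimum is attained.

Choose a weakly optimal $f$ with smallest tension graph. We claim that each oriented edge $e$ of $X_{\max}$ has a successor $e'$ in $X_{\max}$ such that $f$ does not fold $\{\bar e,e'\}$. Let $e$ end at $v$. If $v$ is not free, the claim holds because no $h\neq1$ fixes a direction of $Y$. If $v$ is free and the claim fails, then $f$ sends all directions of $X_{\max}$ at $v$ to a single direction. Moving $f(v)$ slightly in that direction, equivariantly, shortens the images of all these edges. This reduces $\Lip(f)$ or $X_{\max}$, a contradiction.

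Follow such successors until an orbit of oriented edges repeats. We obtain a candidate $g$ on whose axis $f$ is locally injective with speed $\Lip(f)$. Thus $\ell_Y(g)=\Lip(f)\ell_X(g)$. Since $\ell_Y\leq\Lip(f)\ell_X$ on all of $G$, the lemma follows.
\end{proof}

\section{The displacement function and partial train tracks}

From now on $\phi\in\Aut(\Gamma)$.

\begin{defn}[Displacement]
For $X\in\Ob\Gamma$, put $\lambda_\phi(X)=\Lambda(X,\phi X)$ if $\phi(\Ell(X))=\Ell(X)$, and $\lambda_\phi(X)=\infty$ otherwise. Let $\lambda_\phi(\Delta)$ be the infimum of $\lambda_\phi$ on a simplex $\Delta$, and $\lambda(\phi)$ its infimum on $\O(\Gamma)$.
\end{defn}

\begin{lem}\label{lsc}
For $X\in\Ob\Gamma$ and $0\leq c<\infty$, we have $\lambda_\phi(X)\leq c$ if and only if $\ell_X(\phi g)\leq c\,\ell_X(g)$ for all $g\in G$. In particular, $\lambda_\phi$ is lower semicontinuous.
\end{lem}
\begin{proof}
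The inequalities give $\phi(\Ell(X))\subseteq\Ell(X)$, and equality follows from Lemma~\ref{chains} applied to the points $\phi^{-k}X$. The equivalence is now Lemma~\ref{cand}. By \eqref{linear}, the inequalities define a closed set.
\end{proof}

Let $f:X\to X$ be a straight map representing $\phi$. Two directions at a vertex are $\sim_f$-equivalent if they are equal or folded by $f$. They are $\simfk$-equivalent if they are equal or folded by some power of $f$. For either relation, the classes are called \emph{gates}, and an embedded path is \emph{legal} if it crosses no turn contained in a gate.

\begin{defn}[Partial train tracks, \cite{FM21}]\label{ptt}
The map $f$ is a \emph{partial train track} if there is a sub-forest $A\subseteq X_{\max}$, containing an axis, such that $f(A)\subseteq A$ and, with respect to $\simfk$:
\begin{enumerate}
\item each vertex of $A$ has at least two gates in $A$;
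\item each edge of $A$ is sent to a legal path;
\item if $v$ and $f(v)$ are vertices, then inequivalent directions of $A$ at $v$ have inequivalent images.
\end{enumerate}
Using $\sim_f$ instead defines a \emph{partial train track with one-step gates}. The points of $\O(\Gamma)$ supporting such maps form $\TT(\phi)$ and $\TT_0(\phi)$ respectively.
\end{defn}

\begin{thm}\label{main}
For every $\phi\in\Aut(\Gamma)$ we have, with closure taken in $\O(\Gamma)$,
$$\overline{\TT_0(\phi)}=\TT(\phi)=\Min(\phi)=\LocMin(\phi).$$
At a point of this set, every weakly optimal map representing $\phi$ is a partial train track.
\end{thm}

For the rest of the section we fix $X\in\O(\Gamma)$ and a weakly optimal $f:X\to X$ representing $\phi$. We write $\lambda=\lambda_\phi(X)=\Lip(f)$ and $\ell=\ell_X$.

\subsection{Depth}
\begin{defn}[Depth]
The \emph{depth} $\kappa\in\{1,2,\dots,\infty\}$ of a hyperbolic element $g$, of an edge $e$ and of a turn $\tau$ is defined by
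\begin{align*}
\kappa(g)&=\inf\{k\geq1:\ \ell(\phi^kg)<\lambda^k\ell(g)\},\\
\kappa(e)&=\inf\{k\geq1:\ f^k\text{ does not multiply all distances in $e$ by }\lambda^k\},\\
\kappa(\tau)&=\inf\{k\geq1:\ f^k\text{ folds }\tau\}.
\end{align*}
A hyperbolic element of infinite depth is \emph{persistent} at $X$. This does not depend on $f$.
\end{defn}

Directly from the definition,
\begin{equation}\label{shift}
\kappa(g)>1\quad\Longrightarrow\quad\ell(\phi g)=\lambda\ell(g)\ \text{ and }\ \kappa(\phi g)=\kappa(g)-1.
\end{equation}

\begin{lem}\label{depth}
Let $g$ be hyperbolic with axis $L$. Then $\ell(\phi^kg)=\lambda^k\ell(g)$ if and only if $f^k$ multiplies all distances in $L$ by $\lambda^k$. Moreover, $\kappa(g)$ is the least depth of an edge or turn of $L$.
\end{lem}
\begin{proof}
If $f^k$ scales $L$ by $\lambda^k$, then $f^k(L)$ is the axis of $\phi^kg$, and the equality holds. Conversely, the equality gives, for $x\in L$ and $j\geq1$,
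$$j\lambda^k\ell(g)=\ell(\phi^kg^j)\leq d(f^k(x),f^k(g^jx))\leq\lambda^kd(x,g^jx)=j\lambda^k\ell(g).$$
So the $\lambda^k$-Lipschitz map $f^k$ scales every segment $[x,g^jx]$ by exactly $\lambda^k$.

A locally injective path in a tree is embedded. Hence $f^k$ scales $L$ by $\lambda^k$ precisely when it scales each edge of $L$ by $\lambda^k$ and folds no turn of $L$. This gives the second claim.
\end{proof}

The next two lemmas are the familiar part of the theorem; compare \cite[Section 3]{Be} and \cite[Lemmas 4.12 and 7.7]{FM21}.

\begin{lem}\label{persist}
If $X$ lies in $\TT(\phi)$ or in $\TT_0(\phi)$, then it has a persistent element. Conversely, let $S$ be a non-empty set of persistent elements, closed under conjugation and under $\phi$. Then $f$ satisfies Definition~\ref{ptt}, with $A$ the union of the axes of the elements of $S$.
\end{lem}
\begin{proof}
Let $f_0$ be a partial train track of either kind, with sub-forest $A_0$. By (1), a legal path in $A_0$ can be extended until an orbit of oriented edges repeats. So some element $g$ has a legal axis in $A_0$. The map $f_0$ scales any legal line of $A_0$ by $\Lip(f_0)$, and by (2) and (3) the image is again a legal line of $A_0$. Hence $\ell(\phi^kg)=\Lip(f_0)^k\ell(g)$ for all $k$. It follows that $\Lip(f_0)=\lambda$ and that $g$ is persistent.

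For the converse, Lemma~\ref{depth} shows that the axis of each $g\in S$ is $\simfk$-legal, and is mapped with speed $\lambda$ onto the axis of $\phi g$. This gives $f(A)\subseteq A\subseteq X_{\max}$, (1) and (2). Condition (3) holds because a power of $f$ which folds the image of a turn yields one which folds the turn.
\end{proof}

By \eqref{shift}, we may take for $S$ the set of all persistent elements, if there are any.

\begin{lem}\label{growth}
Let $Z\in\Ob\Gamma$ and $g\in G$. If $\ell_Z(\phi^kg)=\mu^k\ell_Z(g)>0$ for all $k\geq0$, then $\mu\leq\lambda(\phi)$.
\end{lem}
\begin{proof}
Let $Y\in\O(\Gamma)$. Its vertex groups fix points of $Z$, so there is a straight map $Y\to Z$, with Lipschitz constant $c$ say. Then
$$\mu^k\ell_Z(g)\leq c\,\ell_Y(\phi^kg)\leq c\,\lambda_\phi(Y)^k\ell_Y(g)$$
for all $k$, and so $\mu\leq\lambda_\phi(Y)$.
\end{proof}

\subsection{Folding according to depth}
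We need two properties of turns. First, distinct directions $d,d',d''$ at a vertex satisfy
\begin{equation}\label{ultra}
\kappa(d,d'')\leq\max\{\kappa(d,d'),\kappa(d',d'')\}.
\end{equation}
Indeed, if the maximum is $k<\infty$, then $f^k$ does not collapse $d'$, and it sends all three directions to the same one.

Second, no power of $f$ folds a turn $\{d,hd\}$, because $\phi^k(h)\neq1$ fixes no direction (compare \cite{FM15,FMS20}). So a gate contains at most one direction from each orbit, and there are only finitely many orbits of turns of finite depth. Let $D$ bound their depths.

In what follows $K>1$, we set $K^{-\infty}=0$, and $t>0$ is less than a quarter of the shortest edge length of $X$.

\begin{lem}\label{fold}
Let $A$ be a sub-forest of $X$. For every turn $\tau$ of $A$, identify the initial segments of length $tK^{-\kappa(\tau)}$ of its two edges. The quotient $Y_t$ is a $\Gamma$-forest with $\Ell(Y_t)=\Ell(X)$. It has a simplicial structure independent of $K$ and $t$, with edge lengths affine in $t$, and setting $t=0$ gives back $X$. For hyperbolic $g$,
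$$\ell_{Y_t}(g)=\ell(g)-2t\sum_\tau K^{-\kappa(\tau)},$$
where $\tau$ runs over the turns of $A$ in one period of the axis of $g$.
\end{lem}
\begin{proof}
By \eqref{ultra}, the stated identifications already form an equivalence relation. They replace the ball of radius $t$ about each vertex by a rooted tree with the same endpoints, so the quotient is a forest. No two distinct points of one orbit are identified, so point stabilisers are unchanged.

Subdivide each edge at distances $t,tK^{-1},\dots,tK^{-D}$ from both ends. The quotient map is then simplicial, and which pieces it identifies depends only on $A$ and $\kappa$. The lengths of the pieces are affine in $t$, and only the middle pieces survive at $t=0$. Finally, the image of an axis backtracks exactly along the segments identified at its turns.
\end{proof}

The following is the main step.

\begin{prop}\label{descent}
If no element is persistent at $X$, then $X\notin\LocMin(\phi)$.
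\end{prop}
\begin{proof}
Apply Lemma~\ref{fold} with $A=X$. Then shorten the middle piece of each edge $e$ of $X$ by $2tK^{-\kappa(e)}$, and call the result $X_t$. Its edge lengths are positive and affine in $t$. So, for fixed $K$, the points defined by the $X_t$ lie in one simplex of $\O(\Gamma)$ and tend to $X$ as $t\to0$. For hyperbolic $g$ we have
$$\ell_{X_t}(g)=\ell(g)-2t\,w(g),\qquad w(g)=\sum_cK^{-\kappa(c)},$$
where $c$ runs over the edges and turns in one period of the axis of $g$ in $X$. If $N(g)$ is the number of terms in this sum, Lemma~\ref{depth} gives
\begin{equation}\label{weight}
K^{-\kappa(g)}\leq w(g)\leq N(g)K^{-\kappa(g)}.
\end{equation}

The finite set $\C=\C(X_t)$ depends on neither $K$ nor $t$. Fix $K>1$ with $K>\lambda N(g)$ for all $g\in\C$. We claim that for each $g\in\C$ and all small $t>0$,
$$\ell_{X_t}(\phi g)<\lambda\,\ell_{X_t}(g).$$
If $\kappa(g)=1$, this inequality holds at $t=0$, hence for small $t$. Otherwise $1<\kappa(g)<\infty$. Then \eqref{shift} and \eqref{weight} give $\ell(\phi g)=\lambda\ell(g)$ and
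$$w(\phi g)\geq K\cdot K^{-\kappa(g)}>\lambda N(g)K^{-\kappa(g)}\geq\lambda\,w(g).$$
This proves the claim. By Lemma~\ref{cand}, $\lambda_\phi(X_t)<\lambda$ for all small $t>0$.
\end{proof}

The same folding, without any shortening, produces one-step gates.

\begin{prop}\label{dense}
If some element is persistent at $X$, then $X\in\overline{\TT_0(\phi)}$.
\end{prop}
\begin{proof}
Let $A$ be the union of the axes of persistent elements. Fix $K>\max\{1,\lambda\}$, and let $q:X\to Y_t$ be the quotient map of Lemma~\ref{fold}. We show that $Y_t\in\TT_0(\phi)$ for small $t$. Note that $q$ is isometric on each persistent axis. In particular $Y_t$ has no leaves, so it is minimal.

Let $\tau$ be a turn of $A$ of depth $k<\infty$. We claim that
\begin{equation}\label{extra}
qf\text{ agrees on the two edges of $\tau$ up to distance }\ tK^{1-k}/\lambda>tK^{-k}.
\end{equation}
Both edges are mapped with speed $\lambda$. If $k=1$, then $f$ itself agrees on initial segments of them, and \eqref{extra} holds for small $t$. If $k>1$, then $f(\tau)$ is a pair of directions of $A$ first folded by $f^{k-1}$. It is based at a vertex, since powers of $f$ are injective on the edges of $A$. So $q$ identifies its edges up to distance $tK^{1-k}$, which gives \eqref{extra}.

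By \eqref{extra}, there is a map $f':Y_t\to Y_t$ with $f'q=qf$. It represents $\phi$, is $\lambda$-Lipschitz, and scales the $q$-image of each persistent axis by $\lambda$. Erase redundant vertices and straighten $f'$; this does not alter $f'$ on $A'=q(A)$. Now $f'$ is weakly optimal, and elements persistent at $X$ are persistent at $Y_t$. By Lemma~\ref{persist}, $f'$ is a partial train track with sub-forest $A'$.

It remains to see that each turn of $A'$ is folded either by $f'$ or by no power of $f'$, for then the two gate structures agree on $A'$. There are two kinds of turn. The first is the fork where the edges of a turn of $A$ of depth $k<\infty$ separate, at distance $tK^{-k}$ from their vertex. It is folded by $f'$, by \eqref{extra}. Every other turn is the $q$-image of a pair of directions at a point of $A$ which no power of $f$ folds. Each $f^j$ sends such a pair to another such pair, which $q$ does not identify. So $(f')^j$ does not fold the turn.
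\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{persist}, $\TT(\phi)$ is the set of points with a persistent element, it contains $\TT_0(\phi)$, and the last assertion holds at its points. Lemma~\ref{growth} and Proposition~\ref{descent} give
$$\TT(\phi)\subseteq\Min(\phi)\subseteq\LocMin(\phi)\subseteq\TT(\phi).$$
This set is closed by Lemma~\ref{lsc}, and $\TT_0(\phi)$ is dense in it by Proposition~\ref{dense}.
\end{proof}

\section{The displacement near bordification points}

Let $Z\in\partial_\infty\O(\Gamma)$ have finite displacement, and let $V=V(Z)$ be as in Section~\ref{insertion}. Then $\phi$ permutes the conjugacy classes of the groups $G_v$ in $V$. Choose $h_v$ so that $h_v\phi(G_v)h_v^{-1}$ belongs to $V$. The maps $g\mapsto h_v\phi(g)h_v^{-1}$ define $\phi_V\in\Aut(V)$.

Restriction preserves translation lengths, so $\lambda_{\phi_V}(X|_V)\leq\lambda_\phi(X)$ for every $X\in\O(\Gamma)$ by Lemma~\ref{lsc}. Hence
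\begin{equation}\label{restrict}
\lambda(\phi_V)\leq\lambda(\phi).
\end{equation}
For insertion we use a form of the regeneration lemma \cite[Lemma 5.12]{FM21}.

\begin{lem}[Regeneration]\label{regen}
Let $B\in\Ob V$ with $\lambda_{\phi_V}(B)<\infty$. There are a constant $c$ and straight maps $f_t:Z+tB\to Z+tB$ representing $\phi$, which send the inserted forest onto itself and satisfy
$$\lambda_\phi(Z+tB)\leq\Lip(f_t)\leq\max\{\lambda_\phi(Z)+ct,\ \lambda_{\phi_V}(B)\}.$$
\end{lem}
\begin{proof}
Take weakly optimal maps $f_Z$ and $f_B$ representing $\phi$ and $\phi_V$, and let $\pi:Z+tB\to Z$ be the collapse. On the inserted forest put $f_t(gx)=\phi(g)h_v^{-1}f_B(x)$ for $x\in B_v$. This is well defined and $\lambda_{\phi_V}(B)$-Lipschitz on each inserted tree, and it is onto the inserted forest because $B$ is minimal. Send each free vertex $u$ of $Z$ to a point of $\pi^{-1}(f_Z(u))$, chosen equivariantly and independently of $t$. Extend to a straight map.

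We have $\pi f_t=f_Z\pi$ on vertices. So for an edge $e$ of $Z$, the segment $f_t(e)$ collapses onto $f_Z(e)$, and its length is that of $f_Z(e)$ plus a fixed multiple of $t$. This gives the second inequality. The first follows from Lemma~\ref{lsc}.
\end{proof}

\begin{defn}[Jumps, \cite{FM21}]
A point $Z\in\partial_\infty\O(\Gamma)$ \emph{has not jumped} if there are points $X_i\to Z$ in a single simplex of $\O(\Gamma)$, such that the sub-forest collapsed in the limit is a union of axes, and $\lambda_\phi(X_i)\to\lambda_\phi(Z)$. Points of $\O(\Gamma)$ count as not having jumped.
\end{defn}

\section{Well-ordering, and train tracks at the bordification}

\begin{thm}\label{wo}
The set
$$\spec(\Gamma)=\{\lambda_\phi(\Delta):\ \phi\in\Aut(\Gamma),\ \Delta\text{ a simplex of }\Ob\Gamma,\ \lambda_\phi(\Delta)<\infty\}$$
is a well-ordered subset of $\R$.
\end{thm}
\begin{proof}
Let $\Delta$ have $m\leq3\rank(\Gamma)$ orbits of edges, and let $g_1,\dots,g_r$ be its candidates. Let $P$ and $Q$ be the $r\times m$ matrices of natural numbers with rows $n(g_j)$ and $n(\phi g_j)$. If $\lambda_\phi(\Delta)<\infty$, then Lemma~\ref{cand} and \eqref{linear} give
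$$\lambda_\phi(\Delta)=\inf_{x\in\R^m_{>0}}\ \max_j\frac{(Qx)_j}{(Px)_j}.$$
The right side is non-decreasing in each entry of $Q$. Only finitely many matrices $P$ occur, since $r\leq(2m)^{2m+2}$ and each row of $P$ has sum at most $2m$.

Given a sequence of such pairs $(\phi_i,\Delta_i)$, pass to a subsequence on which $P$ is constant. Every sequence of natural numbers has a non-decreasing subsequence. Extracting once for each entry, we may assume that all entries of $Q$ are non-decreasing; this is Dickson's lemma \cite{Di}. Then $\lambda_{\phi_i}(\Delta_i)$ is non-decreasing. So $\spec(\Gamma)$ contains no infinite strictly decreasing sequence.
\end{proof}

The proof uses $\Gamma$ only through the bound on $m$. Thus the union of the spectra of all $\Gamma$ of a given rank is also well-ordered.

\begin{cor}\label{simplex}
Some simplex $\Delta$ of $\O(\Gamma)$ has $\lambda_\phi(\Delta)=\lambda(\phi)$, and some $Z\in\Ob\Gamma$ has $\lambda_\phi(Z)\leq\lambda(\phi)$.
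\end{cor}
\begin{proof}
By Theorem~\ref{wo}, some simplex $\Delta$ of $\O(\Gamma)$ minimises $\lambda_\phi(\Delta)$. Take a minimising sequence in $\Delta$, scaled so that the coordinates have sum one. It accumulates at some $Z\in\overline\Delta^\infty$, and Lemma~\ref{lsc} applies.
\end{proof}

The remaining deductions adapt those of \cite[Section 7]{FM21}.

\begin{thm}\label{jump}
A point $Z\in\partial_\infty\O(\Gamma)$ has not jumped if and only if $\lambda_\phi(Z)\geq\lambda(\phi)$. When $\lambda_\phi(Z)<\infty$, this is also equivalent to $\lambda_\phi(Z)\geq\lambda(\phi_V)$, where $V=V(Z)$.
\end{thm}
\begin{proof}
If $\lambda_\phi(Z)=\infty$, take any $B\in\O(V)$. By Lemma~\ref{lsc}, $\lambda_\phi(Z+tB)\to\infty$ as $t\to0$, so $Z$ has not jumped.

Now let $\lambda_\phi(Z)<\infty$. If $Z$ has not jumped, then $\lambda_\phi(Z)\geq\lambda(\phi)$ by definition. By \eqref{restrict}, this implies $\lambda_\phi(Z)\geq\lambda(\phi_V)$. Finally, assume this last inequality. By Corollary~\ref{simplex}, there are points $B_i$ in one simplex of $\O(V)$ with $\lambda_{\phi_V}(B_i)\to\lambda(\phi_V)$. Insert them using the same attaching vertices, so that the points $X_i=Z+t_iB_i$ lie in one simplex of $\O(\Gamma)$. If $t_i\to0$ fast enough, then $X_i\to Z$ and Lemma~\ref{regen} gives $\limsup\lambda_\phi(X_i)\leq\lambda_\phi(Z)$. By Lemma~\ref{lsc}, $\lambda_\phi(X_i)\to\lambda_\phi(Z)$. The collapsed sub-forest is a union of axes because the $B_i$ are minimal.
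\end{proof}

\begin{defn}[Partial train tracks at infinity, \cite{FM21}]
Let $\TT^\infty(\phi)$ consist of the points $Z\in\Ob\Gamma$ of finite displacement which have not jumped, and which support a partial train track for $\phi$ as points of $\O(Z)$.
\end{defn}

\begin{thm}\label{exist}
The set $\TT^\infty(\phi)$ is non-empty, and $\lambda_\phi=\lambda(\phi)$ on it.
\end{thm}
\begin{proof}
By Corollary~\ref{simplex}, there are points $Z\in\Ob\Gamma$ with $\lambda_\phi(Z)\leq\lambda(\phi)$. By Lemma~\ref{chains}, we may choose one with $\Ell(Z)$ minimal under inclusion.

Suppose that some $Z'\in\O(Z)$ has $\lambda_\phi(Z')<\lambda(\phi)$. Then $Z'\in\partial_\infty\O(\Gamma)$; let $V=V(Z')$. Corollary~\ref{simplex} and \eqref{restrict} provide $B\in\Ob V$ with $\lambda_{\phi_V}(B)\leq\lambda(\phi)$. By Lemma~\ref{regen}, $\lambda_\phi(Z'+tB)\leq\lambda(\phi)$ for small $t$. But $\Ell(Z'+tB)\subsetneq\Ell(Z)$, contradicting the choice of $Z$.

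Hence $\lambda_\phi(Z)=\lambda(\phi)$, and $Z$ minimises $\lambda_\phi$ on $\O(Z)$. It supports a partial train track by Theorem~\ref{main} applied to $\O(Z)$, and it has not jumped by Theorem~\ref{jump}.

Finally, let $Z$ be any point of $\TT^\infty(\phi)$. It has a persistent element by Lemma~\ref{persist}, so $\lambda_\phi(Z)\leq\lambda(\phi)$ by Lemma~\ref{growth}. The reverse inequality holds because $Z$ has not jumped.
\end{proof}

We finish with the two applications given in \cite[Corollary 7.14 and Theorem 7.13]{FM21}.

\begin{cor}\label{powers}
For all $n\geq1$ we have $\lambda(\phi^n)=\lambda(\phi)^n$.
\end{cor}
\begin{proof}
Lemma~\ref{lsc} gives $\lambda_{\phi^n}\leq\lambda_\phi^n$. For the other inequality, apply Lemma~\ref{growth} to $\phi^n$ and an element persistent at a point of $\TT^\infty(\phi)$.
\end{proof}

\begin{cor}[Invariant free factors are visible]\label{factors}
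Let $Z\in\partial_\infty\O(\Gamma)$ have a $\phi$-invariant system of vertex groups $V$. There are $Z_i\in\O(Z)$, $B_i\in\O(V)$ and $t_i>0$ such that the points $Z_i+t_iB_i$ lie in one simplex of $\O(\Gamma)$, and carry straight maps $f_i$ representing $\phi$ which send the inserted forest onto itself and satisfy $\Lip(f_i)\to\lambda(\phi)$.
\end{cor}
\begin{proof}
Let $\mu$ be the infimum of $\lambda_\phi$ on $\O(Z)$. By Theorem~\ref{exist} applied to $\O(Z)$, some point of $\Ob Z\subseteq\Ob\Gamma$ has displacement $\mu$ and a persistent element. So $\mu\leq\lambda(\phi)$ by Lemma~\ref{growth}. By Corollary~\ref{simplex}, there are minimising sequences $Z_i$ in one simplex of $\O(Z)$ and $B_i$ in one simplex of $\O(V)$. Apply Lemma~\ref{regen} with fixed attaching vertices and with $t_i\to0$ fast enough. By \eqref{restrict}, the resulting maps have $\limsup\Lip(f_i)\leq\lambda(\phi)$, while $\Lip(f_i)\geq\lambda(\phi)$ for all $i$.
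\end{proof}

\end{document}
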